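\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Fr}{Fr}
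\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the Birch and Swinnerton-Dyer formula]{A short proof of the Birch and Swinnerton-Dyer formula for a class of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burungale and Flach proved the conjecture of Birch and Swinnerton-Dyer, in the equivariant form due to Gross, for elliptic curves $E/F$ with complex multiplication by $\co_K$ such that $F(E_{tors})/K$ is abelian and $L(E/F,1)\neq0$. We give a shorter proof which quotes neither the Iwasawa main conjecture nor a bound from the theory of Euler systems. The divisibility usually obtained from Kolyvagin's derivative classes is deduced from Cramer's rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
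\tableofcontents

\section{Introduction}

Consider an elliptic curve $E$ over a number field $F$ whose ring of $F$-endomorphisms is the maximal order $\co_K$ of an imaginary quadratic field $K$, and suppose that $F(E_{tors})$ is abelian over $K$. When $L(E/F,1)\neq 0$ the arithmetic of $E$ is governed by elliptic units. The first finiteness theorems of this kind are due to Coates and Wiles \cite{CW} for the Mordell-Weil group and to Rubin \cite{Ru87} for the Tate-Shafarevich group. For $F=K$, Rubin \cite{Ru91} then determined the order of the latter group away from the primes dividing $|\co_K^\times|$. The exact formula conjectured by Gross \cite{Gr} was established, for all $F$ and at all primes, by Burungale and Flach \cite{BF}.

Their proof rests on the two variable main conjecture of Johnson-Leung and Kings \cite{JLK}, and through it on the general theory of Euler systems \cite{Ru00}. Our aim is a short proof which assumes neither.

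To state the result, embed $K$ in $F$ by its action on differentials and fix $K\subset\bar K\subset\C$. The infinite places of $F$ are then the $K$-embeddings $F\to\C$. Write $\ce$ for the N\'eron model of $E$ and $\Phi_v=E(F_v)/\ce^0(\co_{F_v})$ for its group of rational components at a prime $v$. Integration gives an isomorphism of vector spaces over $K\otimes\R=\C$
\begin{equation}\label{int}
\bigoplus_{v\mid\infty}H_1(E(F_v),\R)\simeq\Lie(E)\otimes_\Q\R .
\end{equation}
Choose $\Omega\in\C^\times$ and a fractional ideal $\fa(\Omega)$ of $K$ such that, under \eqref{int},
$$\Det_{\co_K}\bigoplus_{v\mid\infty}H_1(E(F_v),\Z)=\Omega\cdot\fa(\Omega)\cdot\Det_{\co_K}\Lie(\ce).$$
A finite $\co_K$-module $A$ has a cardinality $|A|$ and an order ideal $|A|_K$.

\begin{theorem}[{\cite[Thm.~1.1]{BF}}]\label{main}
Suppose that $E/F$ has complex multiplication by $\co_K$, that $F(E_{tors})/K$ is abelian, and that the Hecke character $\psi$ of $E/F$ satisfies $L(\bar\psi,1)\neq0$. Then $E(F)$ and $\Sha(E/F)$ are finite, the number $L(\bar\psi,1)/\Omega$ lies in $K^\times$, and
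$$\frac{L(\bar\psi,1)}{\Omega}\cdot\co_K=\frac{|\Sha(E/F)|_K}{|E(F)|}\cdot\prod_v|\Phi_v|_K\cdot\fa(\Omega).$$
\end{theorem}

The norm of this identity from $K$ to $\Q$ is the usual formula of Birch and Swinnerton-Dyer for $E/F$.

\medskip
{\em Remarks on the proof and related work.}
Like \cite{BF}, we follow Kato \cite{Ka93} in showing that elliptic units give a basis of the determinant of Galois cohomology, and we use his explicit reciprocity law to reach the $L$-value. The other inputs are classical: the theory of complex multiplication, the norm relations and Kronecker's limit formula for elliptic units, the class number formula, Chebotarev's theorem and Galois duality.

The main point is Prop.~\ref{integral}. A vector in the kernel of an $m\times(m+1)$ matrix of rank $m$ is a multiple of the vector of maximal minors. Over a factorial ring the multiplier is integral as soon as the minors are coprime. We make them coprime by allowing tame ramification at auxiliary primes, where the linear part of the matrix can be read off from the defining relation of the tame Galois group. No derivative classes, congruence relations or structure theory of Iwasawa modules are needed. The class number formula then shows that the multiplier is a unit. Thus the form of the main conjecture which is quoted in \cite{BF} is proved here on the way. Cramer's rule also replaces the descent lemma of \cite[\S4.3]{BF}.

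There are two further savings. In Cor.~\ref{rec} we check the reciprocity law one infinite place at a time, which avoids decomposing the Weil restriction of $E$ and comparing its realisations. In section~\ref{prelim} a direct count on $E$ takes the place of Dieudonn\'e theory. (The more general local computation of \cite{BF} also serves their second theorem, on CM abelian varieties over $K$, which we do not discuss.)

Several ideas are borrowed. Turning a divisibility into an equality by the class number formula is classical, and the relative version in Lemma~\ref{cnf} follows Huber and Kings \cite{HK} and \cite{JLK}. The change of lattice in section~\ref{indices} is the standard argument, used also in \cite{BF}. Limits over auxiliary primes go back to Taylor and Wiles \cite{TW}, and were applied to Euler systems by Sweeting \cite{Sw} and by Loeffler and Zerbes \cite{LZ}.

The work closest to Prop.~\ref{integral} is that of Xu \cite{Xu}, who builds on \cite{OAI} and on work of Fan and Wan. Maximal minors in a tame deformation already replace derivative classes there, for odd $p$ and at the height one prime containing $p$, while the other height one primes are treated by \cite{Ru00}. Xu's auxiliary primes have invertible Euler factors. We use primes whose Euler factors vanish at the height one prime in question, and one argument covers every such prime and every $p$. For generalisations of the result of \cite{BF} see Bullach and Burns \cite{BB} (an equivariant refinement for $p>3$) and Sano and Venjakob \cite{SV} (critical Hecke motives).

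\section{Preliminary reductions}\label{prelim}

This section expresses the right hand side of Thm.~\ref{main} as a determinant of Galois cohomology.

Fix a prime $\fp$ of $K$ above $p$. A subscript $\fp$ denotes $\fp$-adic completion. Let $S$ be a finite set of primes of $K$ containing those above $p$, those ramified in $F$ and those below a prime of bad reduction. We also write $S$ for the primes above it in an extension of $K$. The determinant of a perfect complex over a domain is always viewed as a lattice in the determinant of its cohomology over the fraction field. For example, a finite $\co_K$-module $A$ has determinant $|A|_K^{-1}$. We let $\co_K$ act on duals by transposition, so that Pontryagin duality $A\mapsto A^\vee$ preserves order ideals.

Put
$$B=\bigoplus_{v\mid\infty}H^1(E(F_v),\Z),\qquad D=H^0(E,\Omega^1_{E/F}),\qquad T=\Hom(E[\fp^\infty],\mu_{p^\infty}).$$
Then $B$ is the first Betti cohomology of $E$ regarded as a scheme over $K$. By comparison with \'etale cohomology $G_K$ acts on $B_\fp$, through the abelian group $\Gal(F(E_{tors})/K)$, and $B_\fp(1)$ is induced from $T$. Hence
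$$R\Gamma(\co_{K,S},B_\fp(1))=R\Gamma(\co_{F,S},T).$$

The trace identifies $D$ with $\Hom_\Q(\Lie(E),\Q)$. Set
$$\Upsilon=\Det_{\co_K}\Hom_\Z(\Lie(\ce),\Z)\subset\Det_KD.$$
The transpose of \eqref{int} is the period map $\per:D\otimes_K\C\to B\otimes_{\co_K}\C$, which sends $\omega$ to $(\gamma\mapsto\mathrm{tr}_{\C/\R}\int_\gamma\omega)$. A map and its transpose have the same determinant, so
\begin{equation}\label{period}
\Det(\per)(\Upsilon)=\Omega\cdot\fa(\Omega)\cdot\Det_{\co_K}B.
\end{equation}

Let $J=\bigoplus_{v\in S}E(F_v)_\fp$. The logarithm identifies $J_\Q$ with $\Lie(E)\otimes_KK_\fp$. Local duality and the Kummer maps give a homomorphism $H^1(\co_{F,S},T)\to\Hom_{\Z_p}(J,\Z_p)$. After tensoring with $\Q$ this is, up to sign, the dual exponential map
$$\exp^*:H^1(\co_{F,S},T)_\Q\to D\otimes_KK_\fp$$
by \cite[Ex.~3.11]{BK} and \cite[Ch.~II, Thm.~1.4.1]{Ka93}. Finally, put $P_v=1-\bar\psi(v)/Nv$ if $E$ has good reduction at $v$ and $P_v=1$ otherwise, so that $L_S(\bar\psi,1)=L(\bar\psi,1)\prod_{v\in S}P_v$.

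\begin{prop}\label{key}
Suppose that $H^2(\co_{F,S},T)$ is finite and that $\exp^*$ is bijective. Then $E(F)$ and $\Sha(E/F)[\fp^\infty]$ are finite, and $\Det(\exp^*)$ maps $\Det^{-1}_{\co_{K_\fp}}R\Gamma(\co_{F,S},T)$ onto
$$\frac{|\Sha(E/F)[\fp^\infty]|_K}{|E(F)|}\cdot\mathfrak t\cdot\Upsilon_\fp,\qquad\text{where }\ \mathfrak t=\prod_{v\in S}|\Phi_v|_KP_v.$$
\end{prop}

\begin{lemma}\label{local}
We have $\Det\,J=\mathfrak t^{-1}\cdot\Det\Lie(\ce)_\fp$.
\end{lemma}

\begin{proof}
Let $\F_v$ be the residue field at $v$. We first show that
\begin{equation}\label{count}
|\ce^0(\F_v)|_K=P_v\cdot|\F_v|_K.
\end{equation}
At a good prime, $\psi(v)$ lifts the Frobenius endomorphism and generates $N_{F/K}v=|\F_v|_K$. The kernel of $\psi(v)-1$ is finite \'etale over $\co_{F_v}$, so $\ce(\F_v)\simeq\co_K/(\psi(v)-1)$. Since $P_v=(\psi(v)-1)/\psi(v)$ we get \eqref{count}. At a bad prime the reduction of $\ce^0$ is $\mathbb G_a$. The ring $\End(\mathbb G_a)$ has positive characteristic and no zero divisors, so the kernel of $\co_K\to\End(\mathbb G_a)$ is a maximal ideal. It kills the Lie algebra, hence is the prime below $v$. Thus $\ce^0(\F_v)$ and $\F_v$ are vector spaces of the same cardinality over the same residue field of $\co_K$, which gives \eqref{count} again.

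Now let $E_1\supset E_2\supset\cdots$ be the usual filtration of the formal group in $E(F_v)$. Each $E_n/E_{n+1}$ is isomorphic to $\F_v$ as an $\co_K$-module. By \eqref{count},
$$|E(F_v)/E_n|_K=|\Phi_v|_KP_v\cdot|\F_v|_K^n=|\Phi_v|_KP_v\cdot|\Lie(\ce)/v^n\Lie(\ce)|_K.$$
For large $n$ the logarithm maps $E_n$ isomorphically onto $v^n\Lie(\ce_{\co_{F_v}})$. Taking $\fp$-parts and the sum over $v\in S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{key}]
Write $H^i=H^i(\co_{F,S},T)$. In the Poitou-Tate sequence for $T$ \cite[Thm.~I.4.10]{Mi}, divide the term $\bigoplus_{v\in S}H^1(F_v,T)$ by the annihilator of the local Kummer images for $E[\fp^\infty]$, and divide the next term by the image of this annihilator. We obtain the exact sequence
$$H^1\to\Hom_{\Z_p}(J,\Z_p)\to\mathrm{Sel}(F,E[\fp^\infty])^\vee\to H^2\to J_{tors}^\vee\to E(F)[\fp^\infty]^\vee\to0.$$
By hypothesis the Selmer group is finite. Hence $E(F)$ is finite and the Selmer group equals $\Sha(E/F)[\fp^\infty]$.

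The kernel of the first map is $H^1_{tors}=H^0(F,T\otimes\Q_p/\Z_p)$. By the Weil pairing this is $E(F)[\bar\fp^\infty]$ with the conjugate action of $\co_K$. So $|H^1_{tors}|_K\cdot|E(F)[\fp^\infty]|_K$ is the $\fp$-part of $\overline{|E(F)|_K}\cdot|E(F)|_K=|E(F)|\cdot\co_K$. Taking determinants we find
$$\Det(\exp^*)\bigl(\Det^{-1}R\Gamma(\co_{F,S},T)\bigr)=\frac{|\Sha(E/F)[\fp^\infty]|_K}{|E(F)|}\cdot|J_{tors}|_K\cdot\Det\Hom_{\Z_p}(J,\Z_p).$$
By Lemma~\ref{local} the product of the last two factors is $\mathfrak t\cdot\Upsilon_\fp$.
\end{proof}

\section{Kato's reciprocity law}

Here we recall the properties of elliptic units that we need, and transfer the reciprocity law to $E$.

\subsection{Elliptic units}\label{units}
Let $S$ be any finite set of primes of $K$ containing those above $p$. Let $\fc$ be an ideal of $\co_K$ prime to $6$ and to $S$, with Artin symbol $\sigma_\fc$. Frobenius elements are arithmetic. For a finite abelian extension $N/K$ unramified outside $S$, let ${}_\fc\varepsilon_{N,S}\in\co_{N,S}^\times$ be the norm from the ray class field $K(\fm)$ of the elliptic unit ${}_\fc z_\fm$ of \cite[15.5]{Ka04}. Here $\fm$ is any sufficiently divisible ideal with support $S$. These units are independent of $\fm$ and norm compatible in $N$. In additive notation they satisfy
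\begin{align}
{}_\fc\varepsilon_{N,S\cup\{\fq\}}&=(1-\Fr_\fq^{-1})\,{}_\fc\varepsilon_{N,S}\qquad(\fq\notin S,\ \fq\nmid\fc),\label{E1}\\
(N\fb-\sigma_\fb)\,{}_\fc\varepsilon_{N,S}&=(N\fc-\sigma_\fc)\,{}_\fb\varepsilon_{N,S},\label{E2}
\end{align}
see \cite[15.4, 15.5]{Ka04} or \cite[Prop.~3.3]{JLK}. So $\varepsilon_{N,S}=(N\fc-\sigma_\fc)^{-1}{}_\fc\varepsilon_{N,S}\in\co_{N,S}^\times\otimes\Q$ does not depend on $\fc\neq(1)$. Put $\|x\|=x\bar x$. For a nontrivial character $\eta$ of $\Gal(N/K)$, Kronecker's limit formula \cite[II.5.1]{dS} reads
\begin{equation}\label{E3}
\sum_{\sigma\in\Gal(N/K)}\eta(\sigma)\log\|\sigma\varepsilon_{N,S}\|=L_S'(\eta,0).
\end{equation}

Let $R$ be a complete Noetherian local ring with finite residue field of characteristic $p$. By an \emph{abelian module} we mean a finitely generated $R$-module $Y$ with a continuous linear action of $G_K$ which factors through an abelian extension unramified outside $S$. An example is the free rank one module $R(\rho)$ on which $G_K$ acts by a character $\rho$ unramified outside $S$. For finite $Y$ choose $N$ as above such that $G_N$ acts trivially, and use Kummer theory to define
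$${}_\fc z_S:Y\to H^1(\co_{K,S},Y(1)),\qquad y\mapsto\mathrm{cor}_{N/K}({}_\fc\varepsilon_{N,S}\otimes y).$$
This map is independent of $N$ and functorial in $Y$. For general $Y$ take the inverse limit. Applying $\sigma$ to the unit has the same effect as applying $\sigma^{-1}$ to $y$, so \eqref{E1} becomes
\begin{equation}\label{norm}
{}_\fc z_{S\cup\{\fq\}}={}_\fc z_S\circ(1-\Fr_\fq).
\end{equation}
Suppose that $R$ is a domain with fraction field $Q$, and that $N\fc-\sigma_\fc^{-1}$ is invertible on $Y\otimes Q$ for some $\fc$. We then say that $z$ \emph{is defined} for $Y$ and put
$$z={}_\fc z_S\circ(N\fc-\sigma_\fc^{-1})^{-1}:Y\otimes Q\to H^1(\co_{K,S},Y(1))\otimes Q.$$
By \eqref{E2} this map is independent of $\fc$.

\subsection{The reciprocity law}
Identify $\C$ with $\bar K_\fp$ by means of a $K$-isomorphism of fields $j$. Let $\ff$ be an ideal such that $\co_K^\times$ injects into $(\co_K/\ff)^\times$, and let $S$ be the set of primes dividing $p\ff$. Let $\varphi$ be a Hecke character of $K$ with $\varphi((\alpha))=\alpha$ for $\alpha\equiv1\bmod\ff$, and let $\rho_\varphi:G_K\to\bar K_\fp^\times$ be the character with $\rho_\varphi(\Fr_\fq)=j(\varphi(\fq))^{-1}$ for $\fq\notin S$. Let $E_0/K(\ff)$ be the canonical CM elliptic curve of \cite[15.3]{Ka04}. By comparison with \'etale cohomology $G_{K(\ff)}$ acts on the line $U_0=H^1(E_0(\C),\Q)\otimes_K\C$. It does so through $\rho_\varphi$, and we let all of $G_K$ act by $\rho_\varphi$.

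\begin{prop}[Kato]\label{kato}
The composite
$$U_0\xrightarrow{\ z\ }H^1(\co_{K,S},U_0(1))\xrightarrow{\exp^*\circ\,\mathrm{res}_{K(\ff)}}H^0(E_0,\Omega^1)\otimes_K\C\xrightarrow{\ \per\ }U_0$$
is multiplication by $L_S(\bar\varphi,1)$.
\end{prop}

This is \cite[Prop.~15.9]{Ka04} for $r=1$ and $K'=K$, with scalars extended to $\C$.

We return to $E$. As $F(E_{tors})/K$ is abelian, $\psi=\varphi\circ N_{F/K}$ for a Hecke character $\varphi$ of $K$ of the above type \cite[Thm.~4.1]{GS}. Twisting by the characters of $\Gal(F/K)$ gives $[F:K]$ such $\varphi$. Choose $\ff$ divisible by all their conductors and so that $S$ is as in section~\ref{prelim}. Then $L_S(\bar\psi,s)=\prod_\varphi L_S(\bar\varphi,s)$, and the induced representation $B_\fp\otimes\bar K_\fp$ is the sum of the $\rho_\varphi$. Since $\varphi(\fc)\neq N\fc$ for $\fc\neq(1)$, the map $z$ is defined for $B_\fp$.

\begin{corollary}\label{rec}
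The determinant of $\exp^*\circ z:B\otimes_{\co_K}K_\fp\to D\otimes_KK_\fp$ maps $\Det_KB_\Q$ into $\Det_KD$. Its composite with $\Det(\per)$ is multiplication by $L_S(\bar\psi,1)$.
\end{corollary}

\begin{proof}
Let $u$ lie in the $\rho_\varphi$-eigenline of $B\otimes_{\co_K}\C$, and let $v:F\to\C$ be a $K$-embedding. Over some number field $F'\subset\C$ containing $K(\ff)$ and $v(F)$ there is an $\co_K$-linear isogeny $E_{0,F'}\to E\otimes_{F,v}F'$. View it as a morphism $i:E_{0,F'}\to E\otimes_KF'$. Then $i^*:B\otimes_{\co_K}\C\to U_0$ is the projection to the $v$-component followed by an isomorphism. Its restriction to $\C u$ is $G_K$-equivariant, because $G_K$ acts on both lines by $\rho_\varphi$, and therefore commutes with $z$. The maps $\exp^*$ and $\per$ commute with base change to $F'$ and with $i^*$. So Prop.~\ref{kato} gives
$$i^*\bigl(\per(\exp^*z(u))\bigr)=L_S(\bar\varphi,1)\cdot i^*u.$$
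As $v$ is arbitrary, $u$ is an eigenvector of $\per\circ\exp^*\circ z$ with eigenvalue $L_S(\bar\varphi,1)$. Hence this endomorphism has determinant $L_S(\bar\psi,1)$.

Choose $K$-bases of $B_\Q$ and $D$. Let $a\in K_\fp$ and $\Omega'\in\C^\times$ be the determinants of $\exp^*\circ z$ and $\per$ in these bases. Neither depends on $j$, and we have shown that $j(L_S(\bar\psi,1)/\Omega')=a$ for every $j$. Thus $L_S(\bar\psi,1)/\Omega'$ is fixed by $\mathrm{Aut}(\C/K)$. It therefore lies in $K$ and equals $a$.
\end{proof}

\section{The determinant of Galois cohomology}

We prove the following theorem in sections \ref{indices}--\ref{conclusion} and deduce Thm.~\ref{main} in section~\ref{end}. Let $S$ be as in section~\ref{units}, let $\co$ be the ring of integers of a finite extension of $\Q_p$, and write $C_S(Y)=R\Gamma(\co_{K,S},Y(1))$.

\begin{theorem}\label{basis}
Let $Y$ be an abelian module, free over $\co$, such that $Y\otimes_\co\bar\Q_p$ is a sum of characters. Suppose that $z$ is defined for $Y$ and is injective. Then $z$ is bijective, $H^2(C_S(Y))$ is finite, and
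$$\Det(z)(\Det_\co Y)=\Det^{-1}_\co C_S(Y).$$
\end{theorem}

\subsection{Indices}\label{indices}
We use the following standard facts, which hold for every $p$ because $K$ has no real place (\cite[\S1.6]{FK}, \cite[Thm.~I.5.1]{Mi}). If $Y$ is free over $R$ then $C_S(Y)$ is represented by a complex of finite free modules in degrees $0,1,2$. It commutes with change of coefficient ring and has Euler characteristic $-\mathrm{rank}\,Y$. If $Y$ is finite then $\prod_i|H^i(C_S(Y))|^{(-1)^i}=|Y|^{-1}$. For $\fq\notin S$ there is the localisation triangle
\begin{equation}\label{gysin}
C_S(Y)\to C_{S\cup\{\fq\}}(Y)\to[\,Y\xrightarrow{1-\Fr_\fq}Y\,],
\end{equation}
with the last complex in degrees $1,2$. On $H^1$ its second map is restriction to the inertia group at $\fq$.

Let $Y$ be free over $\co$. If $z$ is defined then $H^0(C_S(Y))=0$. If moreover $z$ is bijective, then $H^2(C_S(Y))$ is finite by the Euler characteristic, and we define the \emph{defect}
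$$\delta(Y)=\ord_p(a),\qquad\text{where }\ \Det(z)(\Det_\co Y)=a\cdot\Det^{-1}_\co C_S(Y).$$
It is additive in direct sums and unchanged by enlarging $\co$. It depends only on $Y_\Q$. Indeed, passing to a stable sublattice $Y'$ multiplies both $\Det\,Y$ and $\Det^{-1}C_S(Y)$ by the order ideal of $Y/Y'$, the latter by the formula for finite modules. For a character $\eta$ we write $\delta(\eta)=\delta(\co(\eta))$.

Now let $R$ be any Noetherian local domain, with fraction field $Q$. Call a perfect complex $C$ over $R$ \emph{generically a line} if the cohomology of $C\otimes Q$ is one-dimensional and lies in degree one. The \emph{index} $f(C,c)\in Q$ of a class $c\in H^1(C\otimes Q)$ is then defined, up to $R^\times$, by $R\cdot c=f(C,c)\cdot\Det_R^{-1}C$.

\begin{lemma}\label{index}
Let $C$ be a perfect complex over $R$ and $c\in H^1(C)$.
\begin{itemize}
\item[a)] Let $s:R\to R'$ be a homomorphism to a Noetherian local domain such that $C\otimes R'$ is generically a line. Then so is $C$, we have $f(C,c)\in R_{\ker s}$, and $f(C\otimes R',c)=s(f(C,c))$.
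\item[b)] Let $C\to C'$ have cone $[R\xrightarrow{e}R]$ in degrees $1,2$, with $e\neq0$. If one of $C$, $C'$ is generically a line then so is the other, and $f(C',ec)=f(C,c)$.
\item[c)] Let $C=[R^{m+1}\xrightarrow{A}R^m]$, in degrees $1,2$, be generically a line. Then $c$ is $f(C,c)$ times the vector of signed maximal minors of $A$. If $R$ is factorial and these minors have no common factor, then $f(C,c)\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
In a), a minimal model of $C$ over $R_{\ker s}$ is a free module of rank one in degree one. This module is the inverse determinant, and determinants commute with base change. In b) the cone has inverse determinant $eR$. In c) the vector of signed minors generates $\Det^{-1}_RC$, by Cramer's rule.
\end{proof}

\subsection{The class number formula}

\begin{lemma}\label{cnf}
Let $\chi$ be a $p$-adic character of $G_K$ of finite order, unramified outside $S$. There is a finite set $\Xi$ of such characters, containing the product of $\chi$ with a character of the cyclotomic $\Z_p$-extension, such that $z$ is bijective for every $\eta\in\Xi$ and $\sum_{\eta\in\Xi}\delta(\eta)=0$.
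\end{lemma}

\begin{proof}
Let $N_0\subset N$ be the composita of the field cut out by $\chi$ with two consecutive layers of the cyclotomic $\Z_p$-extension of $K$. Take the layers so high that $N\neq N_0$ and no prime above $S$ splits in $N/N_0$. Let $G$ and $G_0$ be the Galois groups of $N$ and $N_0$ over $K$. Put $X=\ker(\Z[G]\to\Z[G_0])$ and $Y=X\otimes\Z_p$, and let $\Xi$ consist of the characters of $G$ that do not factor through $G_0$. It contains a twist of $\chi$ as required. It remains to show that $z$ is bijective for $Y$ and that $\delta(Y)=0$.

Let $U$, $U_0$ be the $S$-unit groups and $h$, $h_0$ the $S$-class numbers of $N$, $N_0$. Let $U'$ be the kernel of the norm $U\to U_0$, and $\nu$ the order of its cokernel. By Shapiro's lemma and Kummer theory $H^1(C_S(\Z_p[G]))=U\otimes\Z_p$, with $z(g)=g^{-1}\varepsilon_{N,S}$ for $g\in G$. The group $H^2(C_S(\Z_p[G]))$ contains the $p$-part of the $S$-class group, with quotient $\ker(\bigoplus_{w\in S}\Z_p\to\Z_p)$ given by local invariants. The same holds for $G_0$. Corestriction is bijective on these quotients since no prime above $S$ splits. The cohomology sequence of $0\to Y\to\Z_p[G]\to\Z_p[G_0]\to0$ therefore gives
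\begin{equation}\label{alg}
H^1(C_S(Y))=U'\otimes\Z_p,\qquad \Det^{-1}_{\Z_p}C_S(Y)=\frac{\nu h}{h_0}\cdot\Det_\Z U'\otimes\Z_p.
\end{equation}

Dirichlet's map $\lambda(u)=\sum_w\log\|u\|_w\cdot w$ identifies $U\otimes\R$ with the real divisors of degree zero on the places above $S$ and $\infty$. The norm corresponds to pushforward. On integral divisors of degree zero the pushforward is surjective with kernel $X$, the infinite places of $N$ being indexed by $G$. Dividing the $S$-class number formula at $s=0$ for $N$ by that for $N_0$ thus gives
\begin{equation}\label{an}
\Det(\lambda)\Bigl(\frac{\nu h}{h_0}\cdot\Det_\Z U'\Bigr)=\frac{\zeta^*_{N,S}(0)}{\zeta^*_{N_0,S}(0)}\cdot\Det_\Z X.
\end{equation}
Here $\zeta_{N,S}/\zeta_{N_0,S}=\prod_\eta L_S(\eta,s)$, the product being over the complex characters occurring in $X$. It vanishes at $s=0$ to order $\mathrm{rank}\,X$, and each factor vanishes there. So its leading coefficient is $\prod_\eta L'_S(\eta,0)\neq0$.

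On the other hand $z$ maps $X_\Q$ to $U'_\Q$, and $\lambda\circ z$ is multiplication by $\sum_\sigma\log\|\sigma\varepsilon_{N,S}\|\cdot\sigma$. By \eqref{E3} its determinant is also $\prod_\eta L_S'(\eta,0)$. Hence $z$ is bijective, and \eqref{alg} and \eqref{an} give $\delta(Y)=0$.
\end{proof}

\subsection{Integrality}
Let $\Gamma\simeq\Z_p^2$ be the Galois group of the compositum of the $\Z_p$-extensions of $K$. The ring $\Lambda=\co[[\Gamma]]$ is regular of dimension three. Write $\Psi:G_K\to\Gamma\subset\Lambda^\times$ for the tautological character and $\kappa$ for the cyclotomic character. Given $\chi:G_K\to\co^\times$ of finite order and unramified outside $S$, put
$$\rho=\chi\Psi,\qquad C=C_S(\Lambda(\rho)).$$
One of the characters in Lemma~\ref{cnf} is a specialisation of $\rho$. By Lemma~\ref{index}~a), $C$ is therefore generically a line, and we may put $f_\chi=f(C,z(1))$. Since $\Psi(\Fr_\fq)\neq1$ for $\fq\nmid p$, this index is independent of $S$ by \eqref{norm}, \eqref{gysin} and Lemma~\ref{index}~b).

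\begin{prop}\label{integral}
We have $f_\chi\in\Lambda$.
\end{prop}

\begin{proof}
It suffices to show that $f_\chi\in\Lambda_\fP$ for each prime $\fP$ of height one. Put $\bar\Lambda=\Lambda/\fP$ and let $k$ be its fraction field. Take $S$ to consist of the primes dividing $p$ or the conductor of $\chi$.

\smallskip
\emph{Step 1. Cohomology at $\fP$.}
The characters $\rho$ and $\rho\kappa$ have infinite order modulo $\fP$, since otherwise the two-dimensional ring $\bar\Lambda$ would be finite over $\co$. For the same reason $\rho\bmod\fP$ is nontrivial on the decomposition group of each $v\mid p$, whose image in $\Gamma$ is open by class field theory. It is also nontrivial on the decomposition group of any other $v\in S$. Indeed, if it is trivial on inertia then $\fP$ contains a nonzero element of $\co$. So $\fP$ is generated by a uniformiser of $\co$, and does not contain $\rho(\Fr_v)-1$.

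In particular $H^0(C\otimes k)=0$. Put $m=\dim_kH^2(C\otimes k)$, so that $V=H^1(C\otimes k)$ has dimension $m+1$. Since $H^0(K_v,\bar\Lambda(\rho^{-1}))=0$ for $v\in S$, Poitou-Tate duality \cite[1.6.12]{FK} identifies the dual of $H^2(C\otimes k)$ with $W=W_0\otimes k$, where
$$W_0=\ker\Bigl(H^1(\co_{K,S},\bar\Lambda(\rho^{-1}))\to\bigoplus_{v\in S}H^1(K_v,\bar\Lambda(\rho^{-1}))\Bigr).$$
Thus $\dim_kW=m$. As $\rho\kappa\not\equiv1\bmod\fP$, we can fix $\fc$ with $N\fc-\rho(\sigma_\fc)^{-1}\notin\fP$. We must show that $f(C,{}_\fc z_S(1))\in\Lambda_\fP$.

\smallskip
\emph{Step 2. Galois elements in general position.}
Write the class group of $K$ as a direct sum of cyclic groups, generated by ideals $\fb_l$ of order $h_l$, and let $\fb_l^{h_l}=(\beta_l)$. Let $M/K$ be a finite Galois extension containing $\mu_{12}$, the $h_l$-th roots of each $\beta_l$ and the field cut out by $\chi$. Since $\Gamma$ has rank two, there is $g\in G_K$ fixing $M(\mu_{p^\infty})$ such that $\gamma=\rho(g)\in\Gamma$ is not $1$. Put
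$$(r,I)=\begin{cases}(m,\{0,\dots,m\})&\text{if }\gamma-1\in\fP,\\(m+1,\{1,\dots,m+1\})&\text{otherwise.}\end{cases}$$
Let $G'$ be the closed commutator subgroup of $G_K$ and $\mathcal H=G'\cap G_M$. We shall choose $g_0\in g\mathcal H$ and $g_1,\dots,g_r\in\mathcal H$. Then $I$ is the set of $i$ with $\rho(g_i)\equiv1\bmod\fP$, and $\kappa(g_i)=1$ for all $i$. Fix a basis of $\Z_p(1)$. For $i\in I$, evaluation of cocycles at $g_i$ is a linear form on $V$ and on $W$. We claim that the $g_i$ can be chosen so that
\begin{equation}\label{general}
\text{these $m+1$ forms are a basis of $V^*$, and any $m$ of them are a basis of $W^*$.}
\end{equation}

Let $c$ be a cocycle representing a nonzero class in $V$ or $W$, and let $\xi$ be $\rho\kappa$ or $\rho^{-1}$ accordingly. The restriction of $c$ to $G'$ is a homomorphism. It is nonzero, for otherwise $c(ab)=c(ba)$ gives $(\xi(a)-1)c(b)=(\xi(b)-1)c(a)$ and $c$ is a coboundary. Its image is stable under the infinite group $\xi(G_K)\subset k^\times$, so $c(G')$ and $c(\mathcal H)$ are infinite. Hence the zeros of $c$ in any coset of $\mathcal H$ form a null set for the Haar measure of $\mathcal H$.

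Now choose the $g_i$, $i\in I$, in turn. Each subset of the forms already chosen has a common kernel in $V$ and one in $W$. Pick a nonzero class in each such kernel that is not zero, and take the next $g_i$ outside the finitely many resulting null sets. The new form lowers the dimension of all these kernels, which proves \eqref{general}. If $0\notin I$ take $g_0=g$.

\smallskip
\emph{Step 3. A tame deformation.}
Let $\fq$ be a prime, not dividing any $\fb_l$, which splits completely in $M(\mu_{12p^n})$. Each $\beta_l$ is an $h_l$-th power modulo $\fq$, so the ray class group modulo $\fq$ is the direct product of the class group and $(\co_K/\fq)^\times/\co_K^\times$. The second factor is cyclic of order divisible by $p^n$. Hence there is a character $G_K\to\Z/p^n$ which is unramified outside $\fq$ and surjective on inertia at $\fq$.

Write $\bar K$ as an increasing union of finite Galois extensions $L_n\supset M(\mu_{12p^n})$ of $K$. For each $n$ use Chebotarev's theorem to choose distinct primes $\fq_0,\dots,\fq_r$, unramified in $L_n$ and prime to $S$, $\fc$ and the $\fb_l$, with Frobenius elements $\sigma_i\in G_K$ that agree with $g_i$ on $L_n$. In the inertia group at the same place choose $\tau_i$ with tame character equal to our basis of $\Z_p(1)$. Let $\theta_i:G_K\to\Z/p^n$ be unramified outside $\fq_i$ with $\theta_i(\tau_i)=1$. The field cut out by $\theta_0$ is totally ramified at $\fq_0$, hence linearly disjoint from $L_n$. So by choosing $\fq_0$ and $\theta_0$ first we can arrange that
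$$\theta_0(\sigma_i)=1\qquad(1\le i\le r).$$
We suppress the dependence of these choices on $n$.

For $-1\le j\le r$ put $R_j=\Lambda[[x_0,\dots,x_j]]$ and $S_j=S\cup\{\fq_0,\dots,\fq_j\}$, and write $\fm$ for the maximal ideal of $R_j$. The character
$$\rho_j=\rho\prod_{i\le j}(1+x_i)^{\theta_i}:G_K\to(R_j/\fm^n)^\times$$
gives a complex $C_{j,n}=C_{S_j}((R_j/\fm^n)(\rho_j))$ and a class ${}_\fc z_{S_j}(1)$ in its $H^1$.

The maximal pro-$p$ quotient of the decomposition group at $\fq_i$ is generated by $\sigma_i$ and $\tau_i$, with the single relation $\sigma_i\tau_i=\tau_i^{N\fq_i}\sigma_i$. We have $N\fq_i\equiv1\bmod p^n$ and $\sum_{0\le a<p^n}(1+x_i)^a\in\fm^n$. So the local cohomology of $\rho_r\kappa$ at $\fq_i$ is computed by the reduction modulo $\fm^n$ of
\begin{equation}\label{koszul}
R_r\xrightarrow{\ (y_i,x_i)\ }R_r^2\xrightarrow{\ (u,w)\mapsto x_iu-y_iw\ }R_r,\qquad y_i\equiv\rho_r(\sigma_i)-1,
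\end{equation}
where $u$ and $w$ are the values of a cocycle at $\sigma_i$ and $\tau_i$.

We now let $n$ grow. Represent each $C_{j,n}$ by a minimal free complex, using a fixed minimal model of $C$ for $j=-1$. By \eqref{gysin} the ranks are bounded. Represent the classes by cocycles, and the triangles \eqref{gysin} and the localisation maps by maps of complexes. All these data are matrices of bounded size. Lift their entries to the compact rings $R_j$ and take limits along a nonprincipal ultrafilter on the integers $n$. Matrix identities persist in the limit. So do quasi-isomorphisms, as they are detected modulo $\fm$. We obtain complexes $C_j$ over $R_j$ and classes $c_j\in H^1(C_j)$, with $C_{-1}=C$ and $c_{-1}={}_\fc z_S(1)$, and elements
$$y_i=\rho(g_i)\prod_{l=0}^r(1+x_l)^{b_{il}}-1,\qquad b_{il}\in\Z_p,\quad b_{i0}=1\text{ for }i\ge1.$$
They have the following properties.
\begin{itemize}
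\item[(i)] Let $e_j$ be the image of $-y_j$ in $R_{j-1}$. There is a map $C_{j-1}\to C_j/x_j$ with cone $[R_{j-1}\xrightarrow{e_j}R_{j-1}]$ which, by \eqref{norm}, sends $e_jc_{j-1}$ to the image of $c_j$.
\item[(ii)] For each $i$ there is a map from $C_r$ to the complex \eqref{koszul}. We write $(u_i,w_i)$ for its component of degree one.
\item[(iii)] Let $\Lambda'$ be a finite quotient of $\bar\Lambda$, viewed as an $R_r$-algebra with $x_i\mapsto0$. For all $n$ in a member of the ultrafilter, $C_r\otimes\Lambda'$ is $C_{S_r}(\Lambda'(\rho))$, the map to it from $C\otimes\Lambda'$ is inflation, and the maps in (ii) are the localisations.
\end{itemize}

No $e_j$ is zero, since $e_0=1-\gamma$ and for $j\ge1$ the coefficient of $x_0$ in $e_j$ is $-1$. By Lemma~\ref{index}~a) and b), each $C_j$ is generically a line, and $f(C_j,c_j)$ specialises to $f(C_{j-1},c_{j-1})$ at $x_j=0$. Let $\mathcal R$ be the localisation of $R_r$ at $(\fP,x_0,\dots,x_r)$. It is a regular local ring with residue field $k$, and it now suffices to prove that $f(C_r,c_r)\in\mathcal R$.

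\smallskip
\emph{Step 4. The minors.}
Write down the cohomology sequence of \eqref{gysin} for $\Lambda'(\rho)$, with all the $\fq_i$ added at once. By (iii) it is a sequence of fixed finite groups, whose maps are constant for $n$ in a member of the ultrafilter. Taking the inverse limit over $\Lambda'$ and tensoring with $k$ gives an exact sequence
$$0\to V\to H^1(C_r\otimes k)\xrightarrow{(w_i)_{i\in I}}k^I\to H^2(C\otimes k).$$
On $V$ the form $u_i$, $i\in I$, is evaluation at $g_i$, because $\sigma_i$ tends to $g_i$.

For $c\in H^1(C_r\otimes\bar\Lambda)$ and $d\in W_0$ we have
$$\sum_{i\in I}w_i(c)\,d(g_i)=0.$$
Indeed, in each $\Lambda'$ and for large $n$ as in (iii), this says that the local invariants of $c\cup d$ add up to zero. The primes in $S$ contribute nothing by the definition of $W_0$. If $0\notin I$ then $(\gamma-1)w_0(c)=0$ forces $w_0(c)=0$, so both classes are unramified at $\fq_0$ and this prime contributes nothing either.

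By \eqref{general} the linear relations among the evaluations on $W$ form a line in $k^I$, spanned by a vector $(s_i)$ with all $s_i\neq0$. The image of $(w_i)$ lies in this line, and it is nonzero because $|I|>m$. Using \eqref{general} for $V$, we find a basis $\{a_l\}_{l\in I}\cup\{a_*\}$ of $H^1(C_r\otimes k)$ with
$$u_i(a_l)=\delta_{il},\quad w_i(a_l)=0,\quad u_i(a_*)=0,\quad w_i(a_*)=s_i\qquad(i,l\in I).$$

The complex $C_r\otimes k$ has no $H^0$ and has Euler characteristic $-1$. So $C_r\otimes\mathcal R$ has a minimal model $[\mathcal R^{m+2}\xrightarrow{A}\mathcal R^{m+1}]$. By (ii), the matrix $A'$ with rows $x_iu_i-y_iw_i$, $i\in I$, is the product of a square matrix with $A$. In a basis lifting the one above,
$$A'\equiv\bigl(\ \mathrm{diag}(x_i)\ \big|\ (-s_iy_i)\ \bigr)$$
modulo the square of the maximal ideal. Let $\bar y_i$ be the linear part of $y_i$ in the associated graded ring of $\mathcal R$. This is a polynomial ring over $k$ in $x_0,\dots,x_r$ and a generator $\varpi$ of $\fP$. Then $\bar y_i$ is not a multiple of $x_i$. For $i\ge1$ it involves $x_0$. For $i=0\in I$ it involves $\varpi$, because $\gamma-1$ is squarefree in $\Lambda$: in suitable coordinates it is $(1+t)^{p^a}-1$.

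The maximal minors of $A'$ therefore have, up to sign, the initial forms
$$\prod_{l\in I}x_l\qquad\text{and}\qquad s_i\,\bar y_i\prod_{l\in I\setminus\{i\}}x_l\quad(i\in I).$$
These have no common factor. Hence neither do the maximal minors of $A'$, nor those of $A$. By Lemma~\ref{index}~c) we get $f(C_r,c_r)\in\mathcal R$.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}\label{conclusion}
By the properties of the defect we may enlarge $\co$ and assume that $Y=\co(\eta)$ for a character $\eta$. This character factors through $\Gal(K(p^\infty\ff)/K)$ for some $\ff$ supported in $S$, and that group is the product of a finite group and $\Gamma$. So $\eta=s\circ(\chi\Psi)$ for a character $\chi$ of finite order, unramified outside $S$, and an $\co$-algebra homomorphism $s:\Lambda\to\co$.

Localise $C=C_S(\Lambda(\chi\Psi))$ at $\ker s$. Since $z$ is defined for $\eta$, the class $z(1)$ lies in $H^1$ of the localised complex, and this complex has a minimal model as in Lemma~\ref{index}~c). If $m>0$ then all maximal minors are killed by $s$. As $f_\chi\in\Lambda$, the class $z(1)$ would then specialise to zero, contrary to the hypothesis. So $m=0$. This means that $z$ is bijective for $\eta$ and that $H^2(C_S(Y))$ is finite. By Lemma~\ref{index}~a),
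\begin{equation}\label{defect}
\delta(\eta)=\ord_ps(f_\chi)\ge0.
\end{equation}

This argument applies to every character for which $z$ is defined and injective, in particular to the members of the set $\Xi$ attached to $\chi$ by Lemma~\ref{cnf}. Their defects are nonnegative with sum zero, so they all vanish. One of them is a specialisation of $\chi\Psi$. By \eqref{defect} the corresponding value of $f_\chi$ is a unit, so $f_\chi$ is a unit of the local ring $\Lambda$. Now \eqref{defect} gives $\delta(\eta)=0$. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}
Fix $\fp$ and take $S$ as in Cor.~\ref{rec}. No $P_v$ is zero, so $L_S(\bar\psi,1)\neq0$. By Cor.~\ref{rec} and \eqref{period}, the map $\exp^*\circ z$ is bijective, $L(\bar\psi,1)/\Omega\in K^\times$, and
$$\Det(\exp^*\circ z)(\Det\,B_\fp)=\frac{L(\bar\psi,1)}{\Omega}\cdot\prod_{v\in S}P_v\cdot\fa(\Omega)^{-1}\cdot\Upsilon_\fp.$$
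In particular $z$ is injective, and Thm.~\ref{basis} applies to $Y=B_\fp$. It shows that $z$, and hence $\exp^*$, is bijective, that $H^2(\co_{F,S},T)$ is finite, and that $\Det(z)(\Det\,B_\fp)=\Det^{-1}R\Gamma(\co_{F,S},T)$. By Prop.~\ref{key} the groups $E(F)$ and $\Sha(E/F)[\fp^\infty]$ are finite, and the lattice displayed above equals
$$\frac{|\Sha(E/F)[\fp^\infty]|_K}{|E(F)|}\cdot\prod_{v\in S}|\Phi_v|_KP_v\cdot\Upsilon_\fp.$$
Cancelling the $P_v$ gives the $\fp$-part of the formula. This holds for every $\fp$, and all terms other than $\Sha$ are units at almost all $\fp$. Hence $\Sha(E/F)$ is finite and the formula follows. \qed

\end{document}
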